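# Delimiting Solovay's Theorem for Gödel-Löb Provability Logic over Bounded Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that extending Solovay's arithmetical completeness theorem to bounded arithmetic amounts to a collapse in nondeterministic complexity. Gödel-Löb logic $\mathsf{GL}$ is the provability logic of every $\Sigma_1$-sound extension of $\mathsf{I\Delta_0+exp}$, and it has been open for over thirty years whether this base can be lowered to $\mathsf{S^1_2}$ or $\mathsf{I\Delta_0+\Omega_1}$. We prove that it can be lowered to either theory plus some true $\Pi_1$ sentence if and only if a polynomial version of the reduction principle of computability theory holds. This principle follows from $\mathsf{NE=coNE}$, and it implies that nondeterministic exponential time is closed under complement at all sufficiently large scales. If it fails, then an explicit formula outside $\mathsf{GL}$ belongs to the provability logic of a sound finite extension of $\mathsf{S^1_2}$, taken with its standard provability predicate. The same then holds for $\mathsf{S^1_2}$ itself under a suitable polynomial-time presentation of its axioms. Under a strong form of the conjecture that no optimal proof system exists, the finite extension can be axiomatized by $\Pi_1$ sentences. The provability logic of $\mathsf{S^1_2}$ under its usual presentation is not determined here.

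## 1 Introduction

The provability logic of an arithmetical theory consists of the modal principles that the theory proves about its own provability predicate. Solovay [17] showed that for Peano Arithmetic this is Gödel-Löb logic ($\mathsf{GL}$), obtained from $\mathsf K$ by adding $\Box(\Box\varphi\to\varphi)\to\Box\varphi$. The modal side of this correspondence is well understood. For instance, Lyon [11] linked six sequent systems for $\mathsf{GL}$ by syntactic transformations. It is Solovay's theorem that makes these systems complete for reasoning about provability, so one would like to know how far the theorem reaches.

Soundness requires very little arithmetic: it holds over Buss's $\mathsf{S^1_2}$ and over $\mathsf{I\Delta_0+\Omega_1}$ [5, 21]. De Jongh, Jumelet, and Montagna [6] established completeness for all $\Sigma_1$-sound extensions of $\mathsf{I\Delta_0+exp}$. Whether completeness also extends to bounded arithmetic is a central open problem of the field [1, 3]. The newer proofs of Pakhomov [12] and of Becker and Sierra Miranda [2] still work in theories with exponentiation.

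Two earlier papers are closest to ours. Berarducci and Verbrugge [4] embedded a restricted class of finite frames into $\mathsf{I\Delta_0+\Omega_1}$, which bounds its provability logic from above. Verbrugge and Visser [19] showed that this theory does not prove $\Sigma_1$-completeness for witness comparison formulae unless $\mathsf{NP=coNP}$ (see also [18]). The latter result obstructs Solovay's *proof*. It leaves open whether the *theorem* could be obtained from other sentences.

Our first contribution is an exact characterization (Theorem 17). Solovay's theorem holds for all extensions of $\mathsf{S^1_2}+\pi$, for some true $\Pi_1$ sentence $\pi$, iff the *polynomial reduction principle* ($\mathsf{PRP}$) holds. This principle says that any two nondeterministic computations can be made mutually exclusive at polynomial cost. It lies between two collapses of complexity classes, as shown in Figure 1.

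Our second contribution is a family of conditional counterexamples. If $\mathsf{PRP}$ fails, then a fixed one-variable formula outside $\mathsf{GL}$ is a provability principle of a sound finite extension of $\mathsf{S^1_2}$ (Theorem 13). It is then also a principle of $\mathsf{S^1_2}$ itself, suitably presented (Theorem 11). A stronger assumption yields a finitely axiomatized counterexample that is itself a bounded theory (Theorem 14). The same results hold over $\mathsf{I\Delta_0+\Omega_1}$. To the best of our knowledge, these are the first results showing that a complexity assumption refutes the theorem itself.

The main difficulty is that a propositional variable may be interpreted by an arbitrary sentence, about whose shape we know nothing. We therefore let a theory search for a proof that some sentence $\rho$ realizes a certain Kripke model with two branches. If the search fails, the theory is a counterexample. If it succeeds, the theory acquires axioms that tie the two branches to two given computations. Soundness of the base theory then forces proofs of $\rho$ and $\neg\rho$ to arbitrate between the computations, and Parikh's theorem makes the arbitration efficient.

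We do not settle the special case of $\mathsf{S^1_2}$ or $\mathsf{I\Delta_0+\Omega_1}$ with no further axioms and the usual presentation. Our results show that, unless $\mathsf{PRP}$ holds, a completeness proof for that case cannot carry over to sound finite extensions.

$$
\begin{array}{ccccc}
\mathsf{NE=coNE}&\overset{\text{Prop. 5}}{\Longrightarrow}&\mathsf{PRP}&\overset{\text{Prop. 6}}{\Longrightarrow}&\begin{array}{c}\mathsf{NEXP}[u]=\mathsf{coNEXP}[u]\\ \text{for all fast enough } u\end{array}\\
&&\Updownarrow\ \text{Thm. 17}&&\\
&&\begin{array}{c}\text{Solovay's theorem over }\mathsf{S^1_2}+\pi\\ \text{for some true }\pi\in\Pi_1\end{array}&&
\end{array}
$$

**Figure 1.** Arithmetical completeness and collapses of nondeterministic time.

**Outline of Paper.** Section 2 fixes notation and states the known results we use. Section 3 introduces $\mathsf{PRP}$ and compares it with standard complexity statements. Section 4 constructs the counterexamples. Section 5 proves the converse direction and assembles the characterization. Section 6 lists open questions, and Appendix A proves Theorem 14.

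## 2 Gödel-Löb Logic and Bounded Arithmetic

Modal formulae are built from atoms and $\bot$ with the Boolean connectives and $\Box$. We write $\Diamond$ for $\neg\Box\neg$ and $\Box^r$ for $r$ boxes. For any formula $\varphi$, we let $\varphi^0:=\varphi$ and $\varphi^1:=\neg\varphi$.

**Definition 1 (Model).** A *model* is a finite strict partial order $(K,R)$ together with a valuation of the atoms. A formula $\Box\varphi$ holds at $i$ iff $\varphi$ holds at every $j$ with $iRj$.

By Segerberg [16], $\mathsf{GL}$ is the set of formulae that hold everywhere in all models.

We use Buss's language of arithmetic [5], in which $|x|$ is the binary length of $x$, and numerals $\bar n$ are binary. We identify $\mathsf{I\Delta_0+\Omega_1}$ with its definitional extension to this language. A $\Pi_1$ *sentence* is the universal closure of a bounded formula. Both $\mathsf{S^1_2}$ and $\mathsf{I\Delta_0+\Omega_1}$ are taken with their usual $\Pi_1$ axioms, finitely many in the case of $\mathsf{S^1_2}$.

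A *$\Sigma$-formula* is built from $\Sigma^b_1$ formulae with $\land$, $\lor$, and $\exists$. Over $\mathsf{S^1_2}$, it can be written as $\exists x\,\delta$ with $\delta\in\Sigma^b_1$.

**Definition 2 (Provability Logic).** A *theory* $T$ is a set of axioms that proves $\mathsf{S^1_2}$, together with a $\Delta^b_1$ formula defining that set, called its *presentation*. The presentation determines the standard proof predicate $\mathrm{Prf}_T$ and provability predicate $\Box_T$. A *realization* $*$ maps atoms to sentences, commutes with the connectives, and translates $\Box$ as $\Box_T$. We define
$$\mathrm{PL}(T):=\{\varphi\mid T\vdash\varphi^*\text{ for every realization }*\}.$$

A theory is *sound* iff its axioms are true. A *base theory* is $\mathsf{S^1_2}$ or $\mathsf{I\Delta_0+\Omega_1}$ extended by finitely many true $\Pi_1$ sentences, with the usual presentation. For a finite extension $T=B+\theta$ of a base theory, we count a $B$-proof of $\theta\to\psi$ as a $T$-proof of $\psi$. By the formalized deduction theorem, this convention does not affect $\mathrm{PL}(T)$.

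A *machine* is a nondeterministic Turing machine without input. The $\Delta^b_1$ formula $\mathrm{Run}(M,x)$ says that $x$ codes an accepting run of $M$. The code of a run with $s$ steps has length at least $s+2$, and at most polynomial in $s$ and the size of $M$. We let
$$t(M):=\min\{|x| \mid \mathrm{Run}(M,x)\},$$
with $t(M)=\infty$ if $M$ does not accept. Finally, $\mathrm{tow}(0):=1$ and $\mathrm{tow}(j+1):=2^{\mathrm{tow}(j)}$.

**Theorem 3 (Known Properties).**

1. *($\Sigma$-completeness [5, 21].)* For every theory $T$ and $\Sigma$-formula $\sigma$, we have $\mathsf{S^1_2}\vdash\sigma(x)\to\Box_T\sigma(\dot x)$. Moreover, $\mathsf{S^1_2}$ proves all realizations of formulae in $\mathsf{GL}$.
2. *(Parikh's theorem [13, 5].)* Suppose a proof of length $\ell$ derives $\forall x\exists\vec y\,\delta(x,\vec y)$ from true $\Pi_1$ sentences, where $\delta$ is bounded. Then every $x$ has witnesses $\vec y$ of length at most $(|x|+2)^c$, where $c=\mathrm{tow}(\ell^{O(1)})$.
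3. *(Small reflection [14, 19].)* Let $B$ be a base theory. From a sentence $\psi$ one can compute $d$ such that, for each $n$, the sentence $(\exists y\le\bar n\ \mathrm{Prf}_B(y,\psi))\to\psi$ has a $B$-proof of length at most $(|n|+2)^d$.
4. *(Normal form [5, 8].)* From a $\Sigma$-sentence $\sigma$ one can compute a machine $M$ with $\mathsf{S^1_2}\vdash\sigma\leftrightarrow\exists x\,\mathrm{Run}(M,x)$.

The bound on $c$ in (2) comes from cut-elimination. For $\mathsf{I\Delta_0+\Omega_1}$, item (3) follows from (2) and the formalized small reflection principle of [19]. For $\mathsf{S^1_2}$, it is Pudlák's construction of short proofs of finite consistency statements [14], applied to $\mathsf{S^1_2}+\neg\psi$. It passes to finite extensions by the deduction theorem.

## 3 The Polynomial Reduction Principle

Given two machines, one can make them mutually exclusive by letting only the faster one accept. Checking which one is faster appears to need exhaustive search. The following principle says that some arbitration is possible at polynomial cost.

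**Definition 4 ($\mathsf{PRP}$).** The *polynomial reduction principle* states that there is an algorithm which, given any machines $M_0,M_1$, outputs machines $N_0,N_1$ and a number $c\ge1$ such that:

- **(R1)** $N_0$ and $N_1$ do not both accept;
- **(R2)** $t(M_i)\le t(N_i)^c$ for $i\in\{0,1\}$;
- **(R3)** $\min_i t(N_i)\le(\min_i t(M_i))^c$.

The analogous property of $\mathsf{NP}$ sets is studied in [7, 9]. Our version concerns single computations, and its exponent may depend on the machines.

### 3.1 Complexity Classes

**Proposition 5.** *If $\mathsf{NE=coNE}$, then $\mathsf{PRP}$ holds.*

*Proof.* The set of pairs $(M,n)$ with $t(M)\le n$, where $n$ is written in binary, is in $\mathsf{NE}$. By assumption, $t(M)>n$ can therefore be verified in nondeterministic time $2^{O(|M|+|n|)}$.

Let $N_0$ guess an accepting run $x$ of $M_0$ and verify $t(M_1)\ge|x|$. Let $N_1$ guess an accepting run $x$ of $M_1$ and verify $t(M_0)>|x|$. Conditions (R1) and (R2) are immediate. Guessing a shortest run of the faster machine, with ties going to $M_0$, gives (R3) for an exponent computable from the sizes of $M_0$ and $M_1$. ∎

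For a time-constructible function $u(n)\ge n$, define $\mathsf{NEXP}[u]:=\bigcup_k\mathsf{NTIME}(2^{u(n)^k})$. The choices $u(n)=n$ and $u(n)=2^n$ give nondeterministic exponential and doubly exponential time, the latter with linear exponent.

**Proposition 6.** *If $\mathsf{PRP}$ holds, then there is a computable function $g$ such that $\mathsf{NEXP}[u]=\mathsf{coNEXP}[u]$ for every time-constructible $u\ge g$.*

*Proof.* Let $\mathcal A$ be the algorithm of Definition 4. Let $g(n)\ge n$ be a computable bound on the running time of $\mathcal A$, and on its output $c$, for all pairs of machines of size at most $2^n$. Let $u\ge g$ and $X\in\mathsf{NEXP}[u]$.

Given a word $w$ of large length $n$, let $M_1$ run the nondeterministic algorithm for $X$ on $w$. There is a constant $k$ such that $w\in X$ implies $t(M_1)\le s:=2^{u(n)^k}$. By the recursion theorem, there is a deterministic machine $M_0$ that computes $(N_0,N_1,c)=\mathcal A(M_0,M_1)$, computes $s$, idles for $s^{c^2}$ steps, and accepts.

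Both machines are constructed from $w$ in polynomial time, so their sizes are below $2^n$. Hence $c\le u(n)$, the machine $N_0$ is computed within $u(n)$ further steps, and
$$s^{c^2}<t(M_0)\le 2^{u(n)^{O(1)}}.$$

If $w\in X$, then $\min_i t(N_i)\le s^c$ by (R3), whereas $t(N_0)>s^c$ by (R2). Thus $N_1$ accepts, and by (R1) the machine $N_0$ does not. If $w\notin X$, then $N_1$ does not accept by (R2), so $t(N_0)\le t(M_0)^c\le2^{u(n)^{O(1)}}$ by (R3). Simulating $N_0$ places the complement of $X$ in $\mathsf{NEXP}[u]$. ∎

### 3.2 Arithmetical Form

**Definition 7 (Reduction Property).** A set of axioms $W$ has the *reduction property* iff for all $\Sigma$-sentences $\sigma_0,\sigma_1$ there are $\Sigma$-sentences $\tau_0,\tau_1$ such that $W$ proves
$$\neg(\tau_0\land\tau_1),\qquad \tau_0\to\sigma_0,\qquad\tau_1\to\sigma_1,\qquad\sigma_0\lor\sigma_1\to\tau_0\lor\tau_1 .$$

This property is inherited by extensions. It holds for $\mathsf{I\Delta_0+exp}$, where a comparison of witnesses up to $x$ becomes sharply bounded once $2^x$ is supplied.

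**Lemma 8.** *The following are equivalent:*

1. *$\mathsf{PRP}$ holds;*
2. *$\mathsf{S^1_2}+\pi$ has the reduction property for some true $\Pi_1$ sentence $\pi$;*
3. *some computably enumerable set $W\supseteq\mathsf{S^1_2}$ of true $\Pi_1$ sentences has the reduction property.*

*Proof.* (1)⇒(2). Let $\pi$ say that whenever $w$ codes a halting computation of $\mathcal A$ with input $(M_0,M_1)$ and output $(N_0,N_1,c)$, the following hold for all $x,x',z$ and $i\in\{0,1\}$:
$$
\begin{aligned}
&\neg(\mathrm{Run}(N_0,x)\land\mathrm{Run}(N_1,x')),\\
&\mathrm{Run}(N_i,x)\land|x|^c<|z|\to\exists y\le z\ \mathrm{Run}(M_i,y),\\
&\mathrm{Run}(M_i,x)\land|x|^c<|z|\to\exists y\le z\,(\mathrm{Run}(N_0,y)\lor\mathrm{Run}(N_1,y)).
\end{aligned}
$$
This is a $\Pi_1$ sentence, and it is true by (R1)–(R3).

Given $\sigma_0,\sigma_1$, take the machines $M_0,M_1$ of Theorem 3(4), and put $\tau_i:=\exists x\,\mathrm{Run}(N_i,x)$. The theory $\mathsf{S^1_2}$ verifies the computation of $\mathcal A$ on this input. Since $c$ is a fixed number, it also proves $\forall x\exists z\,(|x|^c<|z|)$. The four required sentences now follow from $\pi$.

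(2)⇒(3) is trivial.

(3)⇒(1). Given $M_0,M_1$, let $\sigma_i:=\exists x\,\mathrm{Run}(M_i,x)$. Search for $\tau_0,\tau_1$ and $W$-proofs as in Definition 7, and convert $\tau_i$ into a machine $N_i$ by Theorem 3(4). Truth of $W$ gives (R1). Parikh's theorem gives (R2) and (R3), with $c$ computable from the proofs. ∎

## 4 Extracting Reductions from Arithmetical Completeness

We now show that arithmetical completeness forces $\mathsf{PRP}$. The formula below describes a sentence that is decided whenever $\Box^2\bot$ holds, although both decisions remain possible whenever $\Box^2\bot$ fails.

**Definition 9 (Splitting).** We define
$$\mathrm{Split}(p):=(\Box^2\bot\to\Box p\lor\Box\neg p)\ \land\bigwedge_{i\in\{0,1\}}\big(\Box(\Box p^i\to\Box\bot)\to\Box^2\bot\big)$$
and $\chi_r:=\Box\,\mathrm{Split}(p)\to\Box^r\bot$ for $r\ge2$.

**Lemma 10.** *No formula $\chi_r$ belongs to $\mathsf{GL}$.*

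*Proof.* Take the transitive closure of
$$w_r\,R\cdots R\,w_2,\qquad w_2\,R\,a_0\,R\,b_0,\qquad w_2\,R\,a_1\,R\,b_1,$$
and make $p$ true only at $b_0$. Both $\Box^2\bot$ and $\Box p^i$ hold at $a_i$ and $b_i$, so $\mathrm{Split}(p)$ holds there. At each $w_j$, the formula $\Box^2\bot$ fails, and $\Box(\Box p^i\to\Box\bot)$ fails because of $a_i$. Thus $\mathrm{Split}(p)$ holds everywhere, while $\Box^r\bot$ fails at $w_r$. ∎

In the rest of this section, an unsubscripted $\Box$ refers to the theory $T$ under construction, including inside $\mathrm{Split}(\rho)$.

### 4.1 Changing the Presentation

The argument is simplest when computations may be written into the axioms as padding.

**Theorem 11.** *If $\mathsf{PRP}$ fails, then for every base theory $B$ there is a theory $T$ with exactly the same axioms as $B$ such that $\chi_3\in\mathrm{PL}(T)$.*

*Proof.* Suppose there is no such $T$. We describe an algorithm for $\mathsf{PRP}$.

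Given $M_0,M_1$, we define a presentation of a theory $T$ by the diagonal lemma. Call $z$ a *hit for* $\rho$ iff $z$ codes a $B$-proof of $\mathrm{Split}(\rho)$. The axioms of $T$ are those of $B$ together with:

- **(a)** $\Box^2\bot\land\bar z=\bar z$, whenever $z$ is a hit;
- **(b)** $(\Box\rho^i\to\Box\bot)\land\bar x=\bar x\land\bar v=\bar v$, whenever $\mathrm{Run}(M_i,x)$ holds and the least hit is at most $|v|$ and is a hit for $\rho$.

The padding makes this definition $\Delta^b_1$.

Provably in $\mathsf{S^1_2}$, a $T$-proof of $\mathrm{Split}(\rho)$ either is a hit or uses an axiom of type (a) or (b). In both cases a hit exists, and (a) gives $\Box^3\bot$. Hence $\chi_3\in\mathrm{PL}(T)$. If there were no hit, $T$ would have the same axioms as $B$, contrary to our supposition. We can therefore find the least hit by search. Let $\rho$ be its sentence, so that $B\vdash\mathrm{Split}(\rho)$.

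The theory $T$ is consistent, since otherwise all its axioms would be true. Let $N_i$ guess an accepting run of $M_i$ and a $T$-proof of $\rho^i$. Then (R1) follows from consistency, and (R2) is clear.

For (R3), suppose that $m:=t(M_i)$ is finite. The constants hidden below are computable from $M_0$, $M_1$, and the hit. By (b), the sentence $\Box\rho^i\to\Box\bot$ has a $T$-proof of length $m^{O(1)}$. Applying Parikh's theorem to $B\vdash\mathrm{Split}(\rho)$, we obtain $T$-proofs of length $m^{O(1)}$ of $\Box\bot$ and of some $\rho^j$.

Since $\Box\bot$ is false, its proof uses a false axiom. The axioms of $B$ are true, and so are those of type (a), because $T\vdash\Box\bot$. The false axiom is thus of type (b), say with index $k$. Its falsity implies $T\vdash\rho^k$, so $k=j$ by consistency. This axiom displays an accepting run of $M_j$ and occurs in a proof of length $m^{O(1)}$. Therefore $t(N_j)\le m^{O(1)}$. ∎

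### 4.2 Adding a Single Axiom

A single axiom cannot display a run, and a theory may prove that a run exists by a proof much shorter than the run. We repair this with a variant of the Friedman-Goldfarb-Harrington sentence (see [20]). As in [19], small reflection takes the place of $\Sigma_1$-completeness.

**Lemma 12.** *Let $B$ be a base theory. There is a computably enumerable set $W\supseteq B+\neg\Box_B\bot$ of true $\Pi_1$ sentences such that every $\Sigma$-sentence $\sigma$ has a sentence $\beta$ with*
$$B\vdash\Box_B\bot\to\beta,\qquad W\vdash\beta\to\sigma,\qquad W\vdash\sigma\leftrightarrow\Box_B\beta .$$

*Proof.* Write $\sigma$ as $\exists x\,\delta(x)$ with $\delta\in\Sigma^b_1$, and choose $\beta$ such that
$$B\vdash\beta\leftrightarrow\Box_B\bot\lor\exists x\,\big(\delta(x)\land\forall y\le x\,\neg\mathrm{Prf}_B(y,\beta)\big).$$
The first two claims follow at once. For the third, we put the following sentences into $W$ for each $\sigma$:
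$$\forall y\,\big(\mathrm{Prf}_B(y,\beta)\to\exists x\le y\ \delta(x)\big),$$
$$\forall x\,\big(\delta(x)\to\exists y\,(|y|\le(|x|+2)^d\land\mathrm{Prf}_B(y,\beta))\big).$$
We must check that both are true for some $d$ computable from $\sigma$.

If $y$ is a $B$-proof of $\beta$, then $\beta$ is true. As $B$ is consistent, the second disjunct holds, and its witness is below $y$.

If $\delta(n)$ is true, then $\delta(\bar n)$ has a $B$-proof of polynomial length by Theorem 3(1) and (2). Now argue by cases in $B$. If some $y\le\bar n$ proves $\beta$, then $\beta$ follows by small reflection. Otherwise $\bar n$ witnesses the second disjunct. The resulting proof has length polynomial in $|n|$, with a computable exponent. ∎

**Theorem 13.** *If $\mathsf{PRP}$ fails, then for every base theory $B$ there is a true sentence $\theta$ such that $\chi_3\in\mathrm{PL}(B+\theta)$.*

*Proof.* Suppose there is no such $\theta$. By Lemma 8, it suffices to show that the set $W$ of Lemma 12 has the reduction property. Fix $\Sigma$-sentences $\sigma_0,\sigma_1$, and let $\beta_0,\beta_1$ be the corresponding sentences.

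We define $\theta$ and $T:=B+\theta$ by the diagonal lemma. Let $\mathrm{Hit}(z)$ now say that $z$ codes a $T$-proof of $\mathrm{Split}(\rho_z)$ for some sentence $\rho_z$. Let $\mathrm{First}(z)$ say that $z$ is the least hit, and put $\gamma(z):=\bigvee_i(\beta_i\land\Box\rho_z^i)$. Choose $\theta$ such that
$$B\vdash\theta\leftrightarrow\big(\exists z\,\mathrm{Hit}(z)\to\Box^3\bot\big)\land\forall z\,\big(\mathrm{First}(z)\land\gamma(z)\to\Box\bot\big).$$
The first conjunct gives $\chi_3\in\mathrm{PL}(T)$. If there were no hit, $\theta$ would be true, contrary to our supposition. Let $z$ be the least hit, $\rho:=\rho_z$, and $\gamma:=\bigvee_i(\beta_i\land\Box\rho^i)$. Since $B$ verifies that $\bar z$ is the least hit, we have
$$B\vdash\theta\leftrightarrow\Box^3\bot\land(\gamma\to\Box\bot),\qquad B\vdash\theta\to\mathrm{Split}(\rho).\tag{1}$$

We first derive two auxiliary facts. By (1), $B\vdash\Box\bot\to\theta$, so $\Sigma$-completeness gives $B\vdash\Box\bot\to\Box_B\theta$. As $\Box\bot$ is the sentence $\Box_B(\theta\to\bot)$, it follows that
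$$B\vdash\Box\bot\to\Box_B\bot.\tag{2}$$
Next, for $j\in\{0,1\}$, we claim that
$$B\vdash\Box^3\bot\land\Box\rho^j\land(\theta\to\Box\bot)\to\beta_j.\tag{3}$$
Argue in $B$ from the antecedent. If $\Box\bot$ holds, then $\beta_j$ follows from (2) and Lemma 12. Otherwise $\theta$ fails, so $\gamma$ holds by (1). Moreover, $\Box\rho^{1-j}$ fails because $\Box\rho^j$ holds. Hence $\gamma$ yields $\beta_j$.

Define the $\Sigma$-sentences $\tau_j:=(\sigma_0\lor\sigma_1)\land\Box\rho^j$. We verify Definition 7, reasoning in $W$.

*Exclusion.* The conjunction $\tau_0\land\tau_1$ implies $\Box\bot$, which by (2) contradicts $\neg\Box_B\bot$.

*Covering.* Assume $\sigma_i$. Then $\Box_B\beta_i$ holds, so (1) gives $\Box(\Box\rho^i\to\Box\bot)$. By $\Sigma$-completeness and $T\vdash\mathrm{Split}(\rho)$, we obtain $\Box^3\bot$. If $\theta$ holds, then $\mathrm{Split}(\rho)$ gives $\Box^2\bot$ and hence $\Box\rho^0\lor\Box\rho^1$. If $\theta$ fails, then (1) gives $\gamma$, which implies the same disjunction. Thus $\tau_0\lor\tau_1$ holds.

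*Correctness.* Assume $\tau_j$. By the previous paragraph, $\Box^3\bot$ holds. If $\theta$ fails, then (3) gives $\beta_j$. If $\theta$ holds, then the previous paragraph gives $\Box^2\bot$, which is $\Box_B(\theta\to\Box\bot)$. The other two antecedents of (3) are $B$-provable by $\Sigma$-completeness, so $\Box_B\beta_j$ holds. In both cases, Lemma 12 yields $\sigma_j$. ∎

The sentence $\theta$ above is a Boolean combination of $\Sigma_1$ sentences. To obtain a $\Pi_1$ axiom, we assume more. Recall that a *propositional proof system* is a sound and complete notion of proof for tautologies that can be checked in polynomial time. The following hypothesis is a quantitative, almost-everywhere strengthening of the conjecture that no such system is optimal [10, 15].

> **(KP)** For every propositional proof system $P$, there are $\varepsilon>0$ and tautologies $\varphi_n$, computable in time polynomial in $n$, such that for all large $n$ every $P$-proof of $\varphi_n$ is longer than $2^{n^\varepsilon}$.

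**Theorem 14.** *Assume* (KP). *For every base theory $B$ there is a true $\Pi_1$ sentence $\theta$ such that $\chi_7\in\mathrm{PL}(B+\theta)$.*

The proof follows the same plan with explicit bounds, and is given in Appendix A.

## 5 Solovay Sentences and Correspondences

### 5.1 From Reductions to Completeness

For the converse, we adapt Solovay's construction [17] in the function-free form of de Jongh, Jumelet, and Montagna [6]. The reduction property replaces witness comparison, and the recursion theorem supplies the self-reference.

**Lemma 15.** *Let $T$ be a theory with the reduction property, and let $(K,R)$ be a finite strict partial order with least element $0$. There are sentences $\lambda_i$, for $i\in K$, such that $T$ proves:*

- **(S1)** *exactly one $\lambda_i$ holds;*
- **(S2)** $\lambda_i\to\Diamond_T\lambda_j$, *whenever $iRj$;*
- **(S3)** $\lambda_i\to\Box_T\bigvee_{iRj}\lambda_j$, *whenever $i\ne0$.*

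*Proof.* The reduction property extends to finite lists $\sigma_1,\dots,\sigma_n$. Indeed, reduce the pair $\sigma_1$, $\sigma_2\lor\dots\lor\sigma_n$ to $\tau_1,\tau'$, and continue with the list $\tau'\land\sigma_2,\dots,\tau'\land\sigma_n$. The resulting sentences can be found by searching through $T$-proofs.

For a deterministic program $e$ and $j\in K$, let $\sigma_j$ be the $\Sigma$-sentence "$e$ halts with a list of sentences whose entry at $j$ is refutable in $T$". For each $i$, reduce the list $(\sigma_j)_{iRj}$ to $(\tau_{ij})_{iRj}$. Define
$$\nu_0:=\top,\qquad\nu_j:=\bigvee_{iRj}(\nu_i\land\tau_{ij})\ \ (j\ne0),\qquad\lambda_i:=\nu_i\land\bigwedge_{iRj}\neg\tau_{ij}.$$
The list $(\lambda_i)$ is a total computable function of $e$. By the recursion theorem, we may choose $e$ to output this very list. Then $T\vdash\sigma_j\leftrightarrow\Box_T\neg\lambda_j$.

Reason in $T$. For each $i$, at most one $\tau_{ij}$ holds, so these sentences determine a unique maximal path starting at $0$. The sentence $\nu_i$ says that the path visits $i$, and $\lambda_i$ says that it ends there. This proves (S1), and also
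$$\nu_i\to\lambda_i\lor\bigvee_{iRj}\lambda_j.\tag{4}$$
If $\lambda_i$ holds, then no $\tau_{ij}$ holds, so no $\sigma_j$ with $iRj$ holds. This is (S2).

Finally, let $i\neq0$ and assume $\lambda_i$. Then $\nu_i$ holds and implies $\sigma_i$, that is, $\Box_T\neg\lambda_i$. Since $\nu_i$ is a $\Sigma$-sentence, we also have $\Box_T\nu_i$. Using (4) under the box gives (S3). ∎

**Theorem 16.** *If $T$ is a $\Sigma_1$-sound theory with the reduction property, then $\mathrm{PL}(T)=\mathsf{GL}$.*

*Proof.* One inclusion is Theorem 3(1). For the other, let $\varphi\notin\mathsf{GL}$, and take a model whose least element $1$ refutes $\varphi$. Add a new least element $0$, obtaining $(K,R)$, and apply Lemma 15. Let $p^*$ be the disjunction of those $\lambda_i$ with $i\ne0$ for which $p$ holds at $i$.

By induction on $\psi$, for each $i\ne0$, the theory $T$ proves $\lambda_i\to\psi^*$ if $\psi$ holds at $i$, and proves $\lambda_i\to\neg\psi^*$ otherwise. Atoms use (S1), true boxes use (S3), and false boxes use (S2).

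Suppose $T\vdash\varphi^*$. Then $T\vdash\neg\lambda_1$, hence $T\vdash\Box_T\neg\lambda_1$, and so $T\vdash\neg\lambda_0$ by (S2). Since $\Box^{|K|}\bot$ holds at every $i\neq0$, condition (S1) gives $T\vdash\Box_T^{|K|}\bot$. This contradicts $\Sigma_1$-soundness. ∎

### 5.2 The Characterization

We can now combine the two directions.

**Theorem 17.** *Let $S$ be $\mathsf{S^1_2}$ or $\mathsf{I\Delta_0+\Omega_1}$. The following are equivalent:*

1. *$\mathsf{PRP}$ holds;*
2. *for some true $\Pi_1$ sentence $\pi$, every $\Sigma_1$-sound theory extending $S+\pi$ has provability logic $\mathsf{GL}$;*
3. *for some true $\Pi_1$ sentence $\pi$, every sound finite extension of $S+\pi$, with its usual presentation, has provability logic $\mathsf{GL}$;*
4. *for some true $\Pi_1$ sentence $\pi$, the theory $S+\pi$ has provability logic $\mathsf{GL}$ under every presentation of its axioms.*

*Proof.* Lemma 8 and Theorem 16 give (1)⇒(2), and (2) implies (3) and (4). By Lemma 10, Theorem 13 gives (3)⇒(1), and Theorem 11 gives (4)⇒(1). ∎

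Proposition 6 lets us state the negative half in terms of complexity classes alone.

**Corollary 18.** *Suppose that for every computable $g$ there is a time-constructible $u\ge g$ with $\mathsf{NEXP}[u]\ne\mathsf{coNEXP}[u]$. Then $\mathsf{S^1_2}$ and $\mathsf{I\Delta_0+\Omega_1}$ each have a sound finite extension whose provability logic properly contains $\mathsf{GL}$.*

There is also a consequence for the unextended theories with their usual presentations. The *Magari algebra* of a theory $U$ is its Lindenbaum algebra equipped with the operator $\Box_U$.

**Corollary 19.** *If $\mathsf{PRP}$ fails, then a single $\forall\exists$ sentence holds in the Magari algebra of every extension of $\mathsf{I\Delta_0+exp}$ and fails in those of $\mathsf{S^1_2}$ and $\mathsf{I\Delta_0+\Omega_1}$.*

*Proof.* The sentence says that for each $\theta$ there is a $\rho$ such that $\theta\to\mathrm{Split}(\rho)$ equals $\top$, where $\Box\psi$ is read as $\Box_U(\theta\to\psi)$.

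If $U$ extends $\mathsf{I\Delta_0+exp}$, apply Lemma 15 to $U+\theta$ and the frame of Lemma 10 with $r=2$, and put $\rho:=\lambda_{b_0}$. By (S1)–(S3), $\lambda_{b_i}$ implies $\Box\bot$, and $\lambda_{a_i}$ implies $\Box^2\bot\land\Box\rho^i\land\neg\Box\bot$. Moreover, $\lambda_{w_2}$ implies $\Diamond\lambda_{a_0}\land\Diamond\lambda_{a_1}$. Each case yields $\mathrm{Split}(\rho)$.

If $U$ is a base theory, take $\theta$ from Theorem 13. A proof of $\mathrm{Split}(\rho)$ in $U+\theta$ would give $U+\theta\vdash\Box^3\bot$, contradicting soundness. ∎

## 6 Concluding Remarks

Three questions remain. First, the provability logics of $\mathsf{S^1_2}$ and $\mathsf{I\Delta_0+\Omega_1}$ under their usual presentations are still unknown. Theorem 14 constrains any positive solution: under (KP), completeness fails for a sound theory that is finitely axiomatized, bounded, and satisfies small reflection. Second, it would be useful to know whether the failure of $\mathsf{PRP}$ already yields a $\Pi_1$ counterexample. Third, if $\mathsf{PRP}$ fails, then the sequent systems unified in [11] are incomplete for provability in some sound theories. One can then ask which extensions of $\mathsf{GL}$ arise from such theories, and whether they have cut-free calculi.

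## A Proofs for Section 4

**Theorem 14.** *Assume* (KP). *For every base theory $B$ there is a true $\Pi_1$ sentence $\theta$ such that $\chi_7\in\mathrm{PL}(B+\theta)$.*

*Proof.* Throughout, constants in $O(\cdot)$ depend only on $B$.

*Large numbers with short existence proofs.* Let $h(x):=\mathrm{tow}(||x||)$. This function is nondecreasing, has a $\Delta^b_1$ graph, and eventually exceeds each fixed iterate of the exponential. In particular, $h(h(x))\ge\mathrm{tow}(x)$ for large $x$.

We use Solovay's method of shortening cuts (see [8]). Put
$$J_0(x):=(x=x),\qquad J_{i+1}(x):=\exists v\,\big(v=2^x\land\forall y\,(J_i(y)\to J_i(y+v))\big).$$
By proofs of length $2^{O(i)}$, the theory $\mathsf{S^1_2}$ shows that $J_i$ contains $0$ and is closed under successor, and that $J_{i+1}(x)$ implies that $2^x$ exists and satisfies $J_i$. Starting from $J_{||x||}(1)$, we obtain a proof of "$h(\bar x)$ exists" of length $(|x|+2)^{O(1)}$.

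That such proofs exist for all $x$, within a fixed polynomial bound, is a true $\Pi_1$ sentence. We may add it to $B$, since it can be conjoined with $\theta$ at the end. Hence, for every finite extension $T$ of $B$,
$$B\vdash\forall x\ \Box_T(h(\dot x)\text{ exists}).\tag{5}$$

*Parameters.* For a program $a$, let $\varphi^a_n$ be the propositional formula that $a$ outputs on input $n$ within $n$ steps, or $\top$ if there is none. Call $a$ *hard for* $P$ iff the sequence $\varphi^a_n$ is as in (KP). Replacing $\varphi_n$ by $\varphi_{\lfloor n^\delta\rfloor}$ for small $\delta>0$ shows that every $P$ has a hard program. Adding unreachable states makes its code arbitrarily large without changing the sequence.

To a number $z$ we associate
$$k:=h(h(h(z))),\qquad m:=2^{k^2},\qquad n:=2^{2^k},\qquad L:=2^{m^2},\qquad F:=h(k).$$
As $z\to\infty$, we have
$$n^{O(k)}=2^{m^{o(1)}},\qquad 2^{O(mk)}\le L,\qquad L^{O(1)}=2^{n^{o(1)}},\qquad L^{O(1)}<|F|.\tag{6}$$

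Fix programs $a,b$. Let $\beta_0(k)$ say that a truth table shows $\varphi^a_m$ to be a tautology. Let $\beta_1(k)$ say that some assignment falsifies $\varphi^b_n$. Both are $\Sigma$-formulae. If they are true and $a,b\le z$, they have witnesses of length $2^{O(m)}$ and $n^{O(1)}$, respectively.

*The axiom.* Choose $d$ such that, in any finite extension of $B$, proofs of $\psi$ and $\neg\psi$ of length at most $\ell$ combine into a proof of $\bot$ of length at most $\ell^d$. Define hits as in Theorem 13. By the diagonal lemma, let $\theta=\theta_{a,b}$ express the following about $T:=B+\theta$.

- **(A)** For every hit $z$ whose numbers $k$ and $F$ exist, $\Box^2\bot$ has a $T$-proof of length at most $|F|$.
- **(B)** Suppose that $z$ is the least hit, its numbers $k$ and $F$ exist, $i\in\{0,1\}$, $\beta_i(k)$ holds, and $x$ is a $T$-proof of $\rho_z^i$. Then $\bot$ has a $T$-proof of length at most $(|x|+|F|)^d$.

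The successive values of $h$ and the witness for $\beta_i(k)$ are quantified universally, so $\theta$ is $\Pi_1$. Every counterexample to $\theta$ includes the number $F$ of some hit. Every hit contains $\theta$ and thus exceeds $a$ and $b$. We consider only $a\ge a_0$, where $a_0$ is large enough for the inequalities used in Claims 1 and 2 below.

Let $H_j$ be the $\Sigma$-sentence saying that there is a hit on which $h$ can be iterated $j$ times. Then $T\vdash\Box\,\mathrm{Split}(\rho)\to H_0$ for every $\rho$. By (5) and $\Sigma$-completeness, $T\vdash H_j\to\Box H_{j+1}$. By (A), $T\vdash H_4\to\Box^3\bot$. Therefore $\chi_7\in\mathrm{PL}(T)$.

If there is no hit, then $\theta$ is true. It remains to choose $a$ and $b$ so that there is none.

Suppose for now that a hit exists. Let $z$ be the least one, with sentence $\rho$ and parameters as above. A *$j$-certificate* is a pair of $T$-proofs of $\Box\bot$ and $\rho^j$, each of length at most $L$.

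**Claim 1.** *If a $j$-certificate exists, then $\beta_j(k)$ is true and no $(1-j)$-certificate exists.*

The proof of $\Box\bot$ extends to a proof of $\Box^2\bot$ of length $L^{O(1)}<|F|$. Since $h$ is nondecreasing, (A) is true. A sound theory cannot prove its own inconsistency, so $\theta$ is false. Thus (B) fails for some $i$ and $x$, and in particular $\beta_i(k)$ is true. A proof of $\rho^{1-i}$ of length at most $L$ would combine with $x$ to satisfy the conclusion of (B). Hence every certificate has index $i$, which proves the claim.

**Claim 2.** *Suppose that some $\beta_i(k)$ has a witness of length at most $\ell$, where $k\le\ell$ and $\ell^k\le L$. Then, for some $j$, there is a $j$-certificate whose proofs have length at most $\ell^k$.*

There are $B$-proofs of length $\ell^{O(1)}$ that $\bar z$ is the least hit, that $\bar k$ is its associated number, that $h(\bar k)$ exists, and that $\beta_i(\bar k)$ holds. The first of these simply checks all numbers below $z\le\ell$. Instantiating (B), we obtain a $T$-proof of $\Box\rho^i\to\Box\bot$ of length $\ell^{O(1)}$.

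The hit is a $B$-proof of $\theta\to\mathrm{Split}(\rho)$. Hence $B$ proves the following in length $|z|^{O(1)}$: for every $T$-proof of $\Box\rho^i\to\Box\bot$, there is either a counterexample to $\theta$, or a pair of $T$-proofs of $\Box\bot$ and of some $\rho^j$. Parikh's theorem applies with exponent
$$\mathrm{tow}(|z|^{O(1)})\le h(h(z))=o(k).$$
We obtain witnesses of length at most $\ell^k\le L<|F|$. They are too short to form a counterexample to $\theta$, so they form a certificate. This proves the claim.

*Choice of $a$.* Let $P_0$ extend the truth-table system as follows. A tuple consisting of $a\ge a_0$, $b$, the least hit $z$ for $\theta_{a,b}$, the string $1^n$, and a $0$-certificate counts as a proof of $\varphi^a_m$. Since $z,m\le n$, such tuples can be checked in polynomial time. They are sound by Claim 1. Fix $a\ge a_0$ hard for $P_0$.

For all sufficiently large $b$, say $b\ge b_0$, the existence of a $0$-certificate for $\theta_{a,b}$ implies that $\varphi^b_n$ is a tautology. Indeed, otherwise $\beta_1(k)$ has a witness of length $n^{O(1)}$. Claim 2 then gives a certificate of length $n^{O(k)}$, which has index $0$ by Claim 1. By (6), $\varphi^a_m$ has a $P_0$-proof of length $2^{m^{o(1)}}$. As $m>b$, this contradicts the choice of $a$ once $b$ is large.

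*Choice of $b$.* Let $P_1$ extend the truth-table system by the same tuples, with our fixed $a$ and with $b\ge b_0$, now counted as proofs of $\varphi^b_n$. By the previous paragraph, $P_1$ is a propositional proof system. Take a program $b\ge b_0$ that is hard for $P_1$, padded to be sufficiently large.

Suppose that $\theta_{a,b}$ has a hit. Since $\varphi^a_m$ is a tautology, $\beta_0(k)$ has a witness of length $2^{O(m)}$. By (6) and Claim 2, a certificate exists. Since $\varphi^b_n$ is a tautology, $\beta_1(k)$ is false, so the certificate has index $0$ by Claim 1. Thus $\varphi^b_n$ has a $P_1$-proof of length $L^{O(1)}=2^{n^{o(1)}}$. As $n>b$, this contradicts the choice of $b$.

Therefore $\theta_{a,b}$ has no hit. It is a true $\Pi_1$ sentence with $\chi_7\in\mathrm{PL}(B+\theta_{a,b})$. ∎
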